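\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Gg}{\mathscr{G}}
\newcommand{\Sm}{\mathsf{Sm}}
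\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\lis}{\textnormal{lis}}
\newcommand{\Lic}{\textnormal{Lic}}
\newcommand{\mot}{\textnormal{mot}}
\newcommand{\Bet}{\textnormal{Bet}}
\newcommand{\tp}{\textnormal{top}}
\newcommand{\rel}{\textnormal{rel}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic cohomology of commutative Banach algebras above the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Hausdorff space.
Aoki proved that the motivic cohomology of its ring of complex-valued
continuous functions, in degree~$i$ and weight~$j$, is the Betti
cohomology of~$X$ when $i\geq2j$.
We prove this for $i>j$, which is optimal.
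We also find the image of the comparison map in every degree and its
kernel for $i=j$.
A version holds for all commutative complex Banach algebras.
It describes the $n$th integral cohomology group of the Gelfand spectrum
in terms of the underlying ring for every $n\geq2$, as asked by Taylor.
The main new input is an integral rigidity theorem for henselian pairs.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Rings are commutative and unital throughout, and Banach algebras are
moreover complex.
Compact Hausdorff spaces are called \emph{compacta}, and their Betti
cohomology is taken in the sense of sheaves.
The continuous functions from a compactum~$X$ to a Banach algebra~$A$ form
a Banach algebra $\Cc(X;A)$, abbreviated to $\Cc(X)$ when $A=\CC$.
The Gelfand spectrum of~$A$ is denoted by $\Sp(A)$.

\subsection{Results}

Corti\~nas--Thom~\cite{CT} expressed $K_n(\Cc(X))$ in topological terms for
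$n\leq0$.
In~\cite[Theorem~A]{AokiC}, their theorem was lifted to the motivic
cohomology of Elmanto--Morrow~\cite{EM}:

\begin{theorem}[Aoki]\label{aoki}
For a compactum~$X$ and $j\geq0$, the Betti realization map
\begin{equation*}
 b_{j,X}\colon\ZZ(j)^{\mot}(\Cc(X))\to\Gamma_{\Bet}(X;\ZZ(j))
\end{equation*}
is bijective on~$H^i$ for $i\geq2j$ and surjective on~$H^{2j-1}$.
\end{theorem}

This settles weight zero.
In positive weight, we move the boundary from twice the weight to the
weight itself, and we describe what happens on and below it:

\begin{Theorem}\label{main}
Let $A=\Cc(X)$ for a compactum~$X$, and let $j\geq1$. The map
\begin{equation*}
 H^i_{\mot}(A;\ZZ(j))\to H^i_{\Bet}(X;\ZZ(j))
\end{equation*}
has the following properties:
\begin{enumerate}
\item For $i>j$, it is bijective.
\item For $i=j$, it is surjective, and its kernel is generated by the
 symbols $\{e^{a_1},\dotsc,e^{a_j}\}$ with $a_1,\dotsc,a_j\in A$.
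\item For $i<j$, its image is the torsion subgroup.
\end{enumerate}
\end{Theorem}

Both ranges are optimal.
By~(3), surjectivity fails for the sphere~$S^i$ whenever $0\leq i<j$.
Injectivity fails for every nonempty~$X$ whenever $1\leq i\leq j$;
see Example~\ref{sharp}.
We do not compute the kernel for $i<j$.
When $X$ is a point, that problem includes the Beilinson--Soul\'e vanishing
conjecture for~$\CC$.

Our method is not restricted to C*-algebras.
For an arbitrary Banach algebra, Aoki constructed a cycle map from
Lichtenbaum cohomology to the cohomology of the Gelfand spectrum.
He showed that it is bijective in degree~$2j$ and rationally surjective in
degree~$2j-1$; see~\cite[Theorems~A and~C]{AokiO}.
We extend this as follows:

\begin{Theorem}\label{banach}
Let $A$ be a Banach algebra and $j\geq1$.
In degrees $i\leq2j$, statements \textup{(1)--(3)} of Theorem~\ref{main}
hold for the cycle map
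\begin{equation*}
 H^i_{\Lic}(A;\ZZ(j))\to H^i_{\Bet}(\Sp(A);\ZZ(j)).
\end{equation*}
\end{Theorem}

The restriction is necessary, since the source is torsion for $i>2j$.
In weight one, the cases $i=1$ and $i=2$ are the theorems of Arens--Royden
and Forster, recalled in~\cite[Theorem~1.4]{AokiO}.
Taylor~\cite[Problem~1]{Taylor} asked for analogous descriptions of the
higher cohomology of~$\Sp(A)$.
Aoki gave this problem a precise form in~\cite[Question~1.6]{AokiO} and
solved it in even degrees.
We answer his question in all degrees:

\begin{Theorem}\label{taylor}
Let $n\geq0$.
The functor $A\mapsto H^n_{\Bet}(\Sp(A);\ZZ)$ on Banach algebras is
isomorphic to the restriction of a finitary functor from rings to abelian
groups if and only if $n\neq1$.
For $n\geq2$, there are natural isomorphisms
\begin{equation*}
 H^n_{\Bet}(\Sp(A);\ZZ)
 \simeq H^n_{\mot}(A;\ZZ(n-1))
 \simeq\colim_{S\to A}\CH^{n-1}(S,n-2),
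\end{equation*}
where $S$ runs over smooth $\QQ$-algebras and the colimit is formed in
abelian groups.
\end{Theorem}

There is also a consequence for $K$-theory in positive degrees.
For $n=1$ and~$2$ it goes back to Milnor~\cite[Section~7]{Milnor}.

\begin{corollary}\label{k-image}
Let $A$ be a Banach algebra and $n\geq0$.
A class in $K_n^{\tp}(A)\simeq\KU^{-n}(\Sp(A))$ comes from $K_n(A)$ if and
only if its Chern character has zero component in
$H^i_{\Bet}(\Sp(A);\QQ)$ for every $i<n$.
\end{corollary}

\subsection{Strategy}

The proof of Theorem~\ref{aoki} starts in degree~$2j$ and uses descent on
compacta to reach the larger degrees.
To reach the smaller ones, we study \emph{lisse} motivic cohomology, which
is obtained from smooth algebras by left Kan extension.
Our main tool is purely algebraic:

\begin{Theorem}\label{rigidity}
Let $B$ be a $\QQ$-algebra and $j\geq0$.
\begin{enumerate}
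\item For $i\geq j$, the group $H^i_{\lis}(B;\ZZ(j))$ is the colimit in
 abelian groups of $H^i(S;\ZZ(j))$ over the smooth $\QQ$-algebras~$S$
 mapping to~$B$.
\item If $(B,J)$ is a henselian pair, then
 $H^i_{\lis}(B;\ZZ(j))\to H^i_{\lis}(B/J;\ZZ(j))$ is bijective for $i>j$
 and surjective for $i=j$.
\item If $j\geq1$ and $i\leq j+1$, the natural maps from
 $H^i_{\lis}(B;\ZZ(j))$ to $H^i_{\Lic}(B;\ZZ(j))$ and to
 $H^i_{\mot}(B;\ZZ(j))$ are bijective.
\end{enumerate}
\end{Theorem}

For local rings, the lisse groups vanish above the weight, and the
comparison with $H^i_{\mot}$ in degrees $i\leq j$ is due to
Elmanto--Morrow~\cite[Section~7]{EM}.
Rigidity for nonlocal pairs is familiar with torsion coefficients;
see Gabber~\cite{Gabber} and Druzhinin~\cite{Druzhinin}.
We work integrally, and use in place of torsion the fact that a class above
the weight is Zariski locally zero.

Rigidity makes the cohomology above the weight a homotopy invariant of
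Banach algebras, so that topological $K$-theory can compute it.
This leads to the following two statements:

\begin{Theorem}\label{main-q}
For a Banach algebra~$A$ and $j\geq0$, the cycle map
\begin{equation*}
 H^i_{\lis}(A;\QQ(j))\to H^i_{\Bet}(\Sp(A);\QQ(j))
\end{equation*}
is bijective for $j<i\leq2j$, surjective for $i=j$, and zero for $i<j$.
\end{Theorem}

\begin{Theorem}\label{main-sym}
For a Banach algebra~$A$ and $j\geq1$, the kernel of the cycle map
$H^j_{\lis}(A;\ZZ(j))\to H^j_{\Bet}(\Sp(A);\ZZ(j))$
is generated by the symbols $\{e^{a_1},\dotsc,e^{a_j}\}$.
\end{Theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{banach}]
Let $M$ be $\ZZ(j)^{\mot}(A)$ in the first case and $\ZZ(j)^{\Lic}(A)$ in
the second.
By Theorem~\ref{aoki}, only the degrees $i\leq2j$ need to be treated.
There we have $H^i(M)\otimes\QQ\simeq H^i_{\lis}(A;\QQ(j))$ by
\eqref{e:lic} and Lemma~\ref{splitting}.
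The fiber~$\Phi$ of $M\to\Gamma_{\Bet}(\Sp(A);\ZZ(j))$ is rational by
Aoki's results with finite coefficients, recalled in Theorem~\ref{inputs}.
Hence Theorem~\ref{main-q} gives $H^i(\Phi)=0$ for $j<i\leq2j$, which proves
injectivity.
The obstruction to lifting a Betti class of degree~$i$ lies in the
$\QQ$-vector space $H^{i+1}(\Phi)$, so the class lifts if and only if it
lifts rationally.
Thus Theorem~\ref{main-q} also determines the image.
The kernel for $i=j$ is given by Theorems~\ref{main-sym}
and~\ref{rigidity}\,(3).
\end{proof}

Section~\ref{s:rigidity} contains the proof of Theorem~\ref{rigidity}.
Theorems~\ref{main-q} and~\ref{main-sym} are proved in
Section~\ref{s:proof}, and the remaining claims in Section~\ref{s:app}.

\subsection*{Convention}

Complexes are indexed cohomologically, and $\Gamma$ stands for derived
sections.
Colimits of complexes and spectra are homotopy colimits.
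A functor is \emph{finitary} if it preserves filtered colimits.
A complex is \emph{rational} if its cohomology groups are $\QQ$-vector
spaces.
The Betti twist $\ZZ(j)$ is identified with~$\ZZ$ by a choice
of~$2\pi\sqrt{-1}$.

\section{Preparation}\label{s:prep}

Section~\ref{ss:motivic} lists the results on motivic cohomology that we
use, and Section~\ref{ss:hensel} does the same for henselian pairs.

\subsection{Motivic cohomology}\label{ss:motivic}

Let $\Sm$ be the category of smooth $\QQ$-algebras and
$\ZZ(j)\colon\Sm\to\D(\ZZ)$ classical motivic cohomology, so that
$H^i(S;\ZZ(j))=\CH^j(S,2j-i)$.
The effect of a ring map~$x$ on cohomology is written~$x_*$.
For a functor $E\colon\Sm\to\D(\ZZ)$ and $g\in S$, let $E_g(S)$ be the
fiber of $E(S)\to E(S[1/g])$.
We say that $E$ satisfies \emph{Nisnevich excision} if
$E_g(S)\simeq E_g(S')$ for every \'etale map $S\to S'$ with
$S/g\simeq S'/g$.
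We need the following facts; see~\cite{MVW} for the first three.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:exc} $\ZZ(j)$ is $\Aff^1$-invariant and satisfies Nisnevich
 excision.
\item\label{m:van} $\ZZ(j)(S)$ lies in degrees $\leq2j$.
 For $i>j$, all classes in $H^i(S;\ZZ(j))$ and $H^i(S;\FF_p(j))$ are
 Zariski locally zero.
\item\label{m:ger} A class in $H^i(S;\ZZ(j))$ that vanishes at the generic
 points is Zariski locally zero.
\item\label{m:sym} For $j\geq1$, every class in $H^j(S;\ZZ(j))$ is Zariski
 locally a sum of symbols $\{u_1,\dotsc,u_j\}$ of units.
 For a field, this group is Milnor $K$-theory;
 see~\cite{EVMS,Kerz}.
\item\label{m:bl} The map $\FF_p(j)(S)\to\Gamma_{\et}(S;\mu_p^{\otimes j})$
 is bijective on~$H^i$ for $i\leq j$ and injective on~$H^{j+1}$;
 see~\cite{Voevodsky}.
\end{enumerate}

For a functor~$G$ from~$\Sm$ to complexes or spectra, its left Kan
extension to all $\QQ$-algebras is
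\begin{equation*}
 G^{\lis}(B)=\colim_{(S\to B)\in\Sm_{/B}}G(S).
\end{equation*}
This is finitary in~$B$, and it is exact in~$G$ and preserves upper bounds
on cohomological degrees.
For an ind-smooth algebra~$P$, we simply write $G(P)$.
If $F\colon\Sm\to\Ab$ is placed in degree zero, then $H^0(F^{\lis}(B))$ is
the colimit in~$\Ab$.
Since $\Sm_{/B}$ has finite coproducts, each of its elements has the form
$x_*\alpha$ with $x\colon S\to B$ and $\alpha\in F(S)$.
Symbols of units of~$B$ are defined in $H^j_{\lis}(B;\ZZ(j))$ by pushing
forward the universal symbol from $\QQ[t_1^{\pm1},\dotsc,t_j^{\pm1}]$.

Following~\cite{AokiO}, let $\ZZ(j)^{\Lic}$ be the left Kan extension of
the \'etale sheafification of~$\ZZ(j)$.
By~\cite[Propositions~3.1 and~4.1]{AokiO}, we have
\begin{equation}\label{e:lic}
 \QQ(j)^{\lis}\simeq\QQ(j)^{\Lic},\qquad
 \FF_p(j)^{\Lic}\simeq\Gamma_{\et}(-;\mu_p^{\otimes j}).
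\end{equation}
The functor $\ZZ(j)^{\mot}$ agrees with $\ZZ(j)$ on~$\Sm$, so it receives a
map from $\ZZ(j)^{\lis}$.
The map in~\ref{m:bl} extends to a natural map
\begin{equation}\label{e:mot-et}
 \FF_p(j)^{\mot}(B)\to\Gamma_{\et}(B;\mu_p^{\otimes j}),
\end{equation}
which is bijective on~$H^i$ for $i\leq j$;
see~\cite[Theorem~1.1]{EM} and~\cite[Section~2.2]{AokiC}.

\begin{lemma}\label{splitting}
For every $\QQ$-algebra~$B$, there are natural equivalences
\begin{equation*}
 K_{\geq0}(B)\otimes\QQ\simeq\bigoplus_{j\geq0}\QQ(j)^{\lis}(B)[2j],
 \qquad
 \QQ(j)^{\lis}(B)\simeq\tau^{\leq2j}\QQ(j)^{\mot}(B),
\end{equation*}
where $K_{\geq0}$ is connective $K$-theory.
\end{lemma}

\begin{proof}
The motivic filtration has a natural rational splitting
$K(B)\otimes\QQ\simeq\bigoplus_j\QQ(j)^{\mot}(B)[2j]$ into Adams
eigenspaces; see~\cite{EM,Bouis}.
By a theorem of Bhatt--Lurie, $K_{\geq0}$ is the left Kan extension of
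$K|_{\Sm}$; see~\cite[Appendix~A]{EHKSY}.
This gives the first equivalence.
It also identifies $K_{\geq0}(B)\otimes\QQ\to K(B)\otimes\QQ$ with the sum
of the maps $\QQ(j)^{\lis}(B)[2j]\to\QQ(j)^{\mot}(B)[2j]$.
Each of these is therefore a connective cover.
\end{proof}

A map from $S\in\Sm$ to a Banach algebra~$A$ induces a continuous map
$\Sp(A)\to(\Spec S)(\CC)$.
Betti realization then yields the \emph{cycle map}
\begin{equation*}
 \ZZ(j)^{\lis}(A)\to\ZZ(j)^{\Lic}(A)\to\Gamma_{\Bet}(\Sp(A);\ZZ(j))
\end{equation*}
of~\cite[Definition~2.10]{AokiO}.
For $A=\Cc(X)$, this composite is the restriction of~$b_{j,X}$ to
$\ZZ(j)^{\lis}(A)$, by the construction of the latter map.
We use~\cite[Theorem~C]{AokiC} and~\cite[Theorems~D and~B]{AokiO}, which
say the following:

\begin{theorem}[Aoki]\label{inputs}
Let $X$ be a compactum, $A$ a Banach algebra, $j\geq0$, and $p$ a prime.
Betti realization induces
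\begin{enumerate}
\item an equivalence
 $\FF_p(j)^{\mot}(\Cc(X))\simeq\Gamma_{\Bet}(X;\FF_p(j))$,
\item an equivalence
 $\FF_p(j)^{\Lic}(A)\simeq\Gamma_{\Bet}(\Sp(A);\FF_p(j))$, and
\item an isomorphism
 $H^{2j}_{\lis}(A;\QQ(j))\simeq H^{2j}_{\Bet}(\Sp(A);\QQ(j))$.
\end{enumerate}
\end{theorem}

\subsection{Henselian pairs}\label{ss:hensel}

Let $J$ be an ideal of a $\QQ$-algebra~$B$ and let $S\in\Sm$.
Any map $S\to B/J$ lifts to a map $S\to B'$, where $B'$ is some \'etale
$B$-algebra with $B'/JB'=B/J$; see~\cite[Tag~07M7]{Stacks}.
If $(B,J)$ is henselian, it therefore lifts to~$B$.
For $J'\subset J$, the pair $(B,J)$ is henselian if and only if $(B,J')$
and $(B/J',J/J')$ both are; see~\cite[Tag~0DYD]{Stacks}.
By Gabber's theorem~\cite{Gabber}, $\Gamma_{\et}(-;\mu_p^{\otimes j})$
takes the same value on $B$ and~$B/J$ when $(B,J)$ is henselian.

A \emph{presentation} of~$B$ is a surjection $P\to B$ from an ind-smooth
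algebra whose kernel is a henselian ideal.
One is obtained by henselizing any surjection from a polynomial algebra.

\begin{example}\label{germs}
Let $A$ be a Banach algebra and $t_0\in[0,1]$.
Let $\Gg=\colim_U\Cc(U;A)$, where $U$ runs over the closed neighborhoods
of~$t_0$ in~$[0,1]$.
The kernel~$J$ of the evaluation map $\Gg\to A$ is henselian.
Indeed, elements of~$J$ have small norm on small~$U$, so $1+J$ consists of
units.
For the same reason, the contraction principle gives a root near~$1$ of any
polynomial $T^d(T-1)+a_dT^d+\dotsb+a_0$ with all $a_k\in J$.
By uniqueness, this root takes the value~$1$ at~$t_0$;
see~\cite[Lemma~4.8]{AokiO} for the estimates.
Now apply~\cite[Tag~09XI]{Stacks}.
\end{example}

\section{Rigidity}\label{s:rigidity}

Section~\ref{ss:local} treats ind-smooth algebras.
In Section~\ref{ss:kan} we pass to arbitrary algebras and deduce
Theorem~\ref{rigidity}.

\subsection{Locally trivial classes}\label{ss:local}

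\begin{theorem}\label{local}
Let $E\colon\Sm\to\D(\ZZ)$ be $\Aff^1$-invariant and satisfy Nisnevich
excision, and let $\alpha\in H^i(E(S))$ be Zariski locally zero.
Let $(P,I)$ be a henselian pair with $P$ ind-smooth.
If $x,y\colon S\to P$ are congruent modulo~$I$, then $x_*\alpha=y_*\alpha$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{patching} below to the function $z\mapsto z_*\alpha$ on
the set of maps congruent to~$x$.
By Lemma~\ref{support} below, the resulting ideal contains~$f^2$ whenever
$\alpha$ vanishes on $S[1/f]$.
It is therefore the unit ideal.
\end{proof}

The first lemma is modeled on Quillen's patching argument~\cite{Quillen}.

\begin{lemma}\label{patching}
Let $(P,I)$ be a henselian pair of $\QQ$-algebras and $S\in\Sm$.
Let $\Omega$ be the set of lifts to~$P$ of a fixed map $S\to P/I$, and let
$\phi$ be a function on~$\Omega$.
Define $\mathfrak a$ as the set of $f\in S$ such that $\phi(x)=\phi(y)$
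whenever $x,y\in\Omega$ are congruent modulo $x(f)I$.
Then $\mathfrak a$ is an ideal.
If $1\in\mathfrak a$, then $\phi$ is constant.
\end{lemma}

\begin{proof}
Only closure under addition is not immediate.
Let $f,f'\in\mathfrak a$, and let $x$ and~$y$ be congruent modulo
$x(f+f')I$.
Then $y(f')-x(f')=x(f+f')c$ for some $c\in I$, so
\begin{equation*}
 x(f)+y(f')=x(f+f')(1+c).
\end{equation*}
Put $J=x(f)I$ and $J'=y(f')I$.
As $1+c$ is a unit, $x$ and~$y$ are congruent modulo $J+J'$.
The pair $(x,y)$ thus defines a map
\begin{equation*}
 S\to P/J\times_{P/(J+J')}P/J'=P/(J\cap J').
\end{equation*}
The ideal $J\cap J'\subset I$ is henselian, so this map lifts to some
$z\in\Omega$.
We have $\phi(x)=\phi(z)$ because $f\in\mathfrak a$, and $\phi(y)=\phi(z)$
because $f'\in\mathfrak a$.
\end{proof}

The second is a deformation argument of the kind used for homotopy
purity~\cite{MV}.

\begin{lemma}\label{support}
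Let $E$ and $(P,I)$ be as in Theorem~\ref{local}.
Suppose that $\alpha\in H^i(E(S))$ vanishes on $S[1/f]$.
If $x,y\colon S\to P$ are congruent modulo $x(f)^2I$, then
$x_*\alpha=y_*\alpha$.
\end{lemma}

\begin{proof}
Put $g=x(f)$, write $y(f)=g+g^2c$ with $c\in I$, and let
$d=g^2t(1-t)\in P[t]$.
The linear map $\ell=(1-t)x+ty\colon S\to P[t]$ satisfies
\begin{equation*}
 \ell(ss')-\ell(s)\ell(s')=t(1-t)(x(s)-y(s))(x(s')-y(s')),
\end{equation*}
so it induces a ring map $S\to P[t]/d$.
Lift this to $h\colon S\to Q$, where $Q$ is \'etale over $P[t]$ and
$Q/d=P[t]/d$.
For some $e\in Q$, we have
\begin{equation*}
 h(f)=gu,\qquad u=1+tgc+gt(1-t)e.
\end{equation*}
Modulo $g$, $t$, and $1-t$, the element~$u$ equals $1$, $1$, and $1+gc$,
respectively.
Hence $u$ is invertible in~$Q/d$, and we may replace $Q$ by $Q[1/u]$.
Now $h_*\alpha$ vanishes on $Q[1/g]$, so it lifts to $H^i(E_g(Q))$.

Homotopy invariance and excision extend to ind-smooth algebras by filtered
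colimits.
Since $Q/g=P[t]/g$, they give
\begin{equation*}
 E_g(P)\simeq E_g(P[t])\simeq E_g(Q).
\end{equation*}
Therefore $h_*\alpha$ is the image of a class $\beta\in H^i(E(P))$.
Reduction modulo $t$ and modulo $1-t$ gives two $P$-algebra maps $Q\to P$,
whose composites with~$h$ are $x$ and~$y$.
Applying them, we get $x_*\alpha=\beta=y_*\alpha$.
\end{proof}

\subsection{Kan extension}\label{ss:kan}

\begin{definition}
A functor $F\colon\Sm\to\Ab$ is \emph{rigid} if, for every henselian pair
$(P,I)$ with $P$ ind-smooth, any two maps $S\to P$ that are congruent
modulo~$I$ induce the same map $F(S)\to F(P)$.
\end{definition}

\begin{example}\label{rigid-ex}
For $i>j$, the functors $H^i(-;\ZZ(j))$ and $H^i(-;\FF_p(j))$ are rigid by
Theorem~\ref{local}, \ref{m:exc}, and~\ref{m:van}.
For $i\leq j$, the functor $H^i(-;\FF_p(j))$ is rigid by~\ref{m:bl} and
Gabber's theorem, and it is zero for $i<0$.
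\end{example}

The next statement is a variant of known criteria for being left Kan
extended; compare~\cite[Appendix~A]{EHKSY} and~\cite[Lemma~7.6]{EM}.

\begin{proposition}\label{kan}
If $F$ is rigid, then $F^{\lis}(B)$ is concentrated in degree zero for
every~$B$, and $F^{\lis}(B)\simeq F^{\lis}(B/J)$ for every henselian pair
$(B,J)$.
\end{proposition}

\begin{proof}
A presentation $P\to B$ also presents $B/J$.
It thus suffices to show that $F(P)\to F^{\lis}(B)$ is an equivalence.

For $S\in\Sm_{/B}$, let $P_S$ be the henselization of $S\otimes_{\QQ}P$
along the kernel of its map to~$B$.
This is a presentation of~$B$, functorial in~$S$.
Any lift $x\colon S\to P$ of $S\to B$ induces a retraction
$r_x\colon P_S\to P$ over~$B$ of the map $\iota\colon P\to P_S$.
The endomorphism $\iota r_x$ is congruent to the identity modulo
$\ker(P_S\to B)$, so it acts trivially on $F(P_S)$ by rigidity.
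Hence $\iota_*$ is an isomorphism, with inverse $(r_x)_*$.

The category $\Sm_{/B}$ has an initial object and is thus weakly
contractible.
The maps $S\to P_S\to B$ therefore factor the identity as
\begin{equation*}
 F^{\lis}(B)=\colim_SF(S)\to\colim_SF(P_S)\simeq F(P)\to F^{\lis}(B).
\end{equation*}
In particular, $F^{\lis}(B)$ lies in degree zero.
The other composite $F(P)\to F^{\lis}(B)\to F(P)$ is also the identity.
Indeed, it sends $x_*\alpha$ to the image of~$\alpha$ under
$S\to P_S\xrightarrow{r_x}P$, and this ring map is~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Truncating objectwise on~$\Sm$, we obtain a fiber sequence
\begin{equation*}
 (\tau^{\leq j}\ZZ(j))^{\lis}\to\ZZ(j)^{\lis}\to(\tau^{>j}\ZZ(j))^{\lis}.
\end{equation*}
The first term lies in degrees $\leq j$, and its $H^j$ is the colimit
in~(1).
The functor $\tau^{>j}\ZZ(j)$ has finitely many nonzero cohomology
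functors, all of them rigid.
By Proposition~\ref{kan}, the third term lies in degrees $>j$, and its
cohomology groups are the colimits in~(1) and are invariant for henselian
pairs.
This proves~(1) and the bijectivity in~(2).
The surjectivity in~(2) follows from~(1), since maps $S\to B/J$ lift to~$B$.

For~(3), consider $\FF_p(j)^{\lis}(B)\to\Gamma_{\et}(B;\mu_p^{\otimes j})$.
Neither side changes when $B$ is replaced by a presentation, by
Example~\ref{rigid-ex}, Proposition~\ref{kan}, and Gabber's theorem.
So by~\ref{m:bl}, this map is bijective on~$H^i$ for $i\leq j$ and
injective on~$H^{j+1}$.
By~\eqref{e:lic} and~\eqref{e:mot-et}, the same holds for the maps from
$\FF_p(j)^{\lis}(B)$ to $\FF_p(j)^{\Lic}(B)$ and to $\FF_p(j)^{\mot}(B)$.

Let $C$ be the cofiber of either of the two integral maps.
We have just shown that $H^i(C/p)=0$ for all $i\leq j$ and all~$p$.
Hence $H^i(C)$ is torsion free for $i\leq j+1$.
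On the other hand, $H^i(C)\otimes\QQ=0$ for $i\leq2j$ by~\eqref{e:lic} and
Lemma~\ref{splitting}.
As $j+1\leq2j$, we conclude that $H^i(C)=0$ for $i\leq j+1$.
\end{proof}

\section{Proof}\label{s:proof}

Section~\ref{ss:rel} turns rigidity into a statement on Banach algebras.
It is applied to Theorem~\ref{main-q} in Section~\ref{ss:rational} and to
Theorem~\ref{main-sym} in Section~\ref{ss:symbols}.

\subsection{The relative complex}\label{ss:rel}

We imitate Karoubi's definition of relative $K$-theory~\cite{Karoubi}.
For a functor~$G$ on~$\Sm$ and a Banach algebra~$A$, put
\begin{equation*}
 G^{\tp}(A)=\colim_{[n]\in\Delta^{\mathrm{op}}}G^{\lis}(\Cc(\Delta^n;A)),
\end{equation*}
and let $G^{\rel}(A)$ be the fiber of $G^{\lis}(A)\to G^{\tp}(A)$.
Both constructions are exact in~$G$ and commute with direct sums and
rationalization.
For a class~$\xi$ over $\Cc([0,1];A)$, we denote by $\xi(t)$ its image under
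evaluation at~$t$.

\begin{lemma}\label{homotopy}
If $F\colon\Sm\to\Ab$ is rigid, then $F^{\rel}(A)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{kan}, we may regard $F^{\lis}$ as a functor to abelian
groups.
Let $\xi\in F^{\lis}(\Cc([0,1];A))$ and $t_0\in[0,1]$.
By Example~\ref{germs} and Proposition~\ref{kan}, $\xi$ agrees over~$\Gg$
with the constant class~$\xi(t_0)$.
By finitarity, they agree over some $\Cc(U;A)$.
So $t\mapsto\xi(t)$ is locally constant, hence constant.

This holds for all Banach algebras, so homotopic homomorphisms induce the
same map on~$F^{\lis}$.
Since $\Delta^n$ is contractible, the simplicial object
$F^{\lis}(\Cc(\Delta^\bullet;A))$ is constant.
\end{proof}

\begin{proposition}\label{relative}
The complex $\ZZ(j)^{\rel}(A)$ is rational and lies in degrees $\leq j$.
The image of its $H^j$ in $H^j_{\lis}(A;\ZZ(j))$ consists of the differences
$\xi(1)-\xi(0)$ with $\xi\in H^j_{\lis}(\Cc([0,1];A);\ZZ(j))$.
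\end{proposition}

\begin{proof}
Let $G=\tau^{\leq j}\ZZ(j)$.
Example~\ref{rigid-ex} and Lemma~\ref{homotopy} show that
$\FF_p(j)^{\rel}(A)=0$ for all~$p$ and that
$G^{\rel}(A)\simeq\ZZ(j)^{\rel}(A)$.
The first fact gives rationality.
Both $G^{\lis}(A)$ and $G^{\tp}(A)$ lie in degrees $\leq j$, and
$H^j(G^{\tp}(A))$ is the coequalizer of
\begin{equation*}
 H^j(G^{\lis}(\Cc([0,1];A)))\rightrightarrows H^j(G^{\lis}(A)).
\end{equation*}
Moreover, $H^j(G^{\lis}(-))=H^j_{\lis}(-;\ZZ(j))$ by
Theorem~\ref{rigidity}\,(1).
The remaining claims follow from the long exact sequence.
\end{proof}

\subsection{Rational coefficients}\label{ss:rational}

We have $\Sp(\Cc(\Delta^n;A))=\Delta^n\times\Sp(A)$, and Betti cohomology
is homotopy invariant.
The cycle map therefore factors naturally through $\ZZ(j)^{\tp}(A)$.

\begin{proof}[Proof of Theorem~\ref{main-q}]
By Lemma~\ref{top} below, the fiber of
$\QQ(j)^{\lis}(A)\to\tau^{\leq2j}\Gamma_{\Bet}(\Sp(A);\QQ(j))$ is
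$\QQ(j)^{\rel}(A)$.
It lies in degrees $\leq j$ by Proposition~\ref{relative}, which proves the
claims for $i\geq j$.
The claim for $i<j$ is Lemma~\ref{weights} below.
\end{proof}

\begin{lemma}\label{top}
The cycle map induces
$\QQ(j)^{\tp}(A)\simeq\tau^{\leq2j}\Gamma_{\Bet}(\Sp(A);\QQ(j))$.
\end{lemma}

\begin{proof}
We first recall why the geometric realization $k(A)$ of
$K_{\geq0}(\Cc(\Delta^\bullet;A))$ is the connective topological $K$-theory
of~$A$.
Every finitely generated projective module over $\Cc(\Delta^n;A)$ is
extended from such a module~$M$ over~$A$, and its automorphisms are the
continuous maps $\Delta^n\to\Aut(M)$.
Hence the groupoids of these modules realize to $\coprod_{[M]}B{\Aut(M)}$,
where $\Aut(M)$ carries its topology.
Group completion commutes with realization, so the claim follows.
By Lemma~\ref{splitting}, we obtain a natural decomposition
\begin{equation}\label{e:top-split}
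 k(A)\otimes\QQ\simeq\bigoplus_{j\geq0}\QQ(j)^{\tp}(A)[2j].
\end{equation}

Let $E$ be a functor from Banach algebras to spectra that preserves finite
products and inverts $A\to\Cc([0,1];A)$.
The pullback description $\Cc(S^1;A)=A\times_{A\times A}\Cc([0,1];A)$ gives
a map
\begin{equation}\label{e:circle}
 \pi_nE(\Cc(S^1;A))\to\pi_nE(A)\oplus\pi_{n+1}E(A),
\end{equation}
natural in $A$ and~$E$.
For $E=k$ and $n\geq0$, it is bijective by excision in topological
$K$-theory.
By~\eqref{e:top-split}, the functor $E=\QQ(j)^{\tp}[2j]$ inherits all these
properties.
They also hold for $E'=\Gamma_{\Bet}(\Sp(-);\QQ(j))[2j]$.

The functor~$E$ is connective, and $\pi_0E(A)$ is the coequalizer of the
two evaluation maps
$H^{2j}_{\lis}(\Cc([0,1];A);\QQ(j))\rightrightarrows H^{2j}_{\lis}(A;\QQ(j))$.
By Theorem~\ref{inputs}\,(3), the map $E\to E'$ is bijective on~$\pi_0$ for
every Banach algebra.
Induction using~\eqref{e:circle} shows that it is bijective on~$\pi_n$ for
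all $n\geq0$.
\end{proof}

The next lemma is a standard weight argument.

\begin{lemma}\label{weights}
For $i<j$, the image of
$H^i_{\lis}(A;\ZZ(j))\to H^i_{\Bet}(\Sp(A);\ZZ(j))$ is torsion.
\end{lemma}

\begin{proof}
Any class comes from a finitely generated $\QQ$-subalgebra $B\subset A$.
Put $Y=\Spec B$.
It suffices to show that the image~$\eta$ of the class in the finitely
generated group $H^i_{\Bet}(Y(\CC);\ZZ(j))$ is torsion.

Fix a prime~$p$.
On smooth algebras, Betti realization modulo~$p^n$ factors through
$\Gamma_{\et}(-;\mu_{p^n}^{\otimes j})$.
By the universal property of Kan extension, the same is true on algebras of
finite type.
Hence the image of~$\eta$ in
\begin{equation*}
 H^i_{\Bet}(Y(\CC);\ZZ(j))\otimes\ZZ_p
 \simeq\lim_nH^i_{\et}(Y_{\overline{\QQ}};\mu_{p^n}^{\otimes j})
\end{equation*}
is fixed by the absolute Galois group of~$\QQ$.
At almost all primes, the Frobenius weights of
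$H^i_{\et}(Y_{\overline{\QQ}};\QQ_p)$ are at most~$2i$;
see~\cite{Deligne}.
After twisting by $j>i$ they are negative, so there are no nonzero
invariants.
\end{proof}

\subsection{Symbols}\label{ss:symbols}

In this subsection, $j\geq1$, and $H^j(-)$ abbreviates
$H^j_{\lis}(-;\ZZ(j))$.
Let $\Sigma(A)\subset H^j(A)$ be the subgroup generated by the symbols
$\{e^{a_1},\dotsc,e^{a_j}\}$.

\begin{proof}[Proof of Theorem~\ref{main-sym}]
Let $\Phi$ be the fiber of
$\ZZ(j)^{\Lic}(A)\to\Gamma_{\Bet}(\Sp(A);\ZZ(j))$.
There is a natural map $\ZZ(j)^{\rel}(A)\to\Phi$.
Its source and target are rational by Proposition~\ref{relative} and
Theorem~\ref{inputs}\,(2), so it is bijective in degree~$j$
by~\eqref{e:lic} and Lemma~\ref{top}.
By Theorem~\ref{rigidity}\,(3) and Proposition~\ref{relative}, the kernel
of the cycle map thus consists of the differences $\xi(1)-\xi(0)$ with
$\xi\in H^j(\Cc([0,1];A))$.
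Taking $\xi=\{e^{ta_1},e^{a_2},\dotsc,e^{a_j}\}$, we see that it
contains~$\Sigma(A)$.

For the converse, it suffices to show that $\xi(t)$ is locally constant
modulo~$\Sigma(A)$.
By Theorem~\ref{rigidity}\,(1), we can write $\xi=\gamma_*\alpha$ with
$\gamma\colon S\to\Cc([0,1];A)$ and $\alpha\in H^j(S)$.
Fix~$t_0$, and let $\gamma_0\colon S\to A$ be the value of~$\gamma$ there.
Let $P_0$ be the localization of~$S$ at the elements that $\gamma_0$ sends
to units.
Let $(P,I)$ be the henselization of $P_0\otimes_{\QQ}S$ along the kernel of
the multiplication map to~$P_0$.
The two tensor factors give maps $x_0,y_0\colon S\to P$, which are
congruent modulo~$I$.

An element of~$P$ is a unit exactly when its image under $P\to P_0\to A$
is.
So the preimage~$W$ of $\exp(A)$ is a subgroup of~$P^\times$
containing $1+I$.
For $c\in P$ and a large enough integer~$u$, both $u$ and $c-u$ lie in~$W$.
By Lemma~\ref{symbols} below, $y_{0*}\alpha-x_{0*}\alpha$ is a linear
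combination of symbols with entries in~$W$.

Let $\Gg$ be the ring of germs at~$t_0$.
By Example~\ref{germs}, the map
$(\gamma_0,\gamma)\colon P_0\otimes_{\QQ}S\to\Gg$ extends to~$P$,
compatibly with the maps to~$A$.
Hence, over~$\Gg$, the class $\xi-\xi(t_0)$ is a linear combination of
symbols whose entries have their values at~$t_0$ in $\exp(A)$.
By finitarity, this identity holds over some $\Cc(U;A)$.
As $\exp(A)$ is open, we get $\xi(t)-\xi(t_0)\in\Sigma(A)$ for $t$
near~$t_0$.
\end{proof}

\begin{lemma}\label{symbols}
Let $P_0$ be a localization of $S\in\Sm$, and form $(P,I)$, $x_0$,
and~$y_0$ as above.
Let $W\subset P^\times$ be a subgroup containing $1+I$ such that every
element of~$P$ is a sum of two elements of~$W$.
Let $\Sigma\subset H^j(P)$ be generated by the symbols
$\{w,u_2,\dotsc,u_j\}$ with $w\in1+I$ and $u_k\in W$.
Then $y_{0*}\alpha-x_{0*}\alpha\in\Sigma$ for every $\alpha\in H^j(S)$.
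\end{lemma}

\begin{proof}
The ring~$P$ is noetherian by~\cite[Tag~0AGV]{Stacks} and ind-\'etale over
$S\otimes_{\QQ}S$, so it is a finite product of regular domains.
Each factor stays nonzero modulo~$I$.
Hence an element whose image in~$P_0$ is a nonzerodivisor is itself a
nonzerodivisor.
Let $L$ be the total ring of fractions of~$P$.

\emph{Step 1: the map $H^j(P)\to H^j(P_0)\times H^j(L)$ is injective.}
Write $P$ as a filtered colimit of \'etale $S\otimes_{\QQ}S$-algebras~$R$.
Then $L$ is the colimit of their total rings of fractions.
A class~$\delta$ in the kernel therefore comes from a class on some~$R$
that vanishes at the generic points.
That class is Zariski locally zero by~\ref{m:ger}.
The maps $R\to P$ and $R\to P\to P_0\to P$ are congruent modulo~$I$, and
the second kills it.
So $\delta=0$ by Theorem~\ref{local}.

Both $\Sigma$ and $y_{0*}\alpha-x_{0*}\alpha$ vanish in $H^j(P_0)$.
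Let $\Sigma_L$ be the image of~$\Sigma$ in $H^j(L)$, and let $\Omega$ be
the set of maps $S\to P$ congruent to~$x_0$ modulo~$I$.
By Step~1, it suffices to show that the function
\begin{equation*}
 \phi\colon\Omega\to H^j(L)/\Sigma_L,\qquad x\mapsto x_*\alpha
\end{equation*}
is constant.

\emph{Step 2: for $\epsilon\in I$ and nonzerodivisors
$c_2,\dotsc,c_j\in P$, we have}
\begin{equation}\label{e:ds}
 \{1-\epsilon c_2\dotsm c_j,c_2,\dotsc,c_j\}\in\Sigma_L.
\end{equation}
This is clear if every~$c_k$ lies in~$W$, which includes the case $j=1$.
Otherwise, say that $c_2\notin W$, and put $a=\epsilon c_3\dotsm c_j$.
Choose $u\in W$ with $c_2-u\in W$, and put $v=(c_2-u)/(1-au)\in W$.
Then $1-ac_2=(1-au)(1-av)$.
In $K_2(L)$, we have the Dennis--Stein relation~\cite{DS}
\begin{equation*}
 \{1-ac_2,c_2\}=\{1-au,u\}+\{1-av,v\}.
\end{equation*}
Indeed, on a factor of~$L$ where $a=0$, all three terms vanish.
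On the other factors, the Steinberg relation gives
$\{1-ac,c\}=-\{1-ac,a\}$ for $c=c_2$, $u$, and~$v$.
Multiplying by $\{c_3,\dotsc,c_j\}$ writes the symbol in~\eqref{e:ds} as a
sum of two symbols of the same form, with $c_2$ replaced by $u$ and by~$v$.
We conclude by induction on the number of~$c_k$ outside~$W$.

\emph{Step 3: the function~$\phi$ is constant.}
Consider the nonzerodivisors $f\in S$ such that $\alpha$ is a sum of
symbols on $S[1/f]$.
They generate the unit ideal, by~\ref{m:sym} applied to each connected
component.
By Lemma~\ref{patching}, it is enough to show that a power of each such~$f$
lies in the ideal~$\mathfrak a$ attached to~$\phi$.

Clearing denominators, we write $\alpha$ on $S[1/f]$ as a linear
combination of symbols $\{h_1,\dotsc,h_j\}$ in which every $h_k\in S$
divides~$f^m$, for some fixed $m\geq1$.
Let $x,y\in\Omega$ be congruent modulo $g^{jm}I$, where $g=x(f)$.
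The element~$g$ is a nonzerodivisor, and
\begin{equation*}
 y(h_k)=x(h_k)\bigl(1-\epsilon_kg^{(j-1)m}\bigr)
\end{equation*}
for some $\epsilon_k\in I$.
In particular, $x(h_k)$ and $y(h_k)$ both divide~$g^m$.
In $H^j(L)$, the difference $y_*\{h_1,\dotsc,h_j\}-x_*\{h_1,\dotsc,h_j\}$
equals
\begin{equation*}
 \sum_{k=1}^j\bigl\{y(h_1),\dotsc,y(h_{k-1}),
 1-\epsilon_kg^{(j-1)m},x(h_{k+1}),\dotsc,x(h_j)\bigr\}.
\end{equation*}
In the $k$th term, the product of the entries other than the $k$th divides
$g^{(j-1)m}$.
Up to sign, each term is therefore of the form~\eqref{e:ds}.
Thus $\phi(x)=\phi(y)$, and so $f^{jm}\in\mathfrak a$.
\end{proof}

\section{Applications}\label{s:app}

We treat Taylor's question in Section~\ref{ss:taylor}, and $K$-theory and
optimality in Section~\ref{ss:k}.

\subsection{Taylor's question}\label{ss:taylor}

\begin{proof}[Proof of Theorem~\ref{taylor}]
For $n\geq2$, the displayed isomorphisms follow from Theorem~\ref{banach}
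and Theorem~\ref{rigidity}\,(1) and~(3), with $i=n$ and $j=n-1$.
So the functor $R\mapsto H^n_{\lis}(R\otimes\QQ;\ZZ(n-1))$ has the required
properties.
For $n=0$, the functor $R\mapsto H^0(\Spec R;\ZZ)$ works by Shilov's
idempotent theorem, as noted in~\cite[Remark~1.7]{AokiO}.

Suppose that such a functor~$F$ exists for $n=1$.
Let $A$ be the Banach algebra of continuous functions on the annulus
$1\leq|z|\leq2$ that are holomorphic in the interior.
Let $\xi\in F(A)\simeq H^1_{\Bet}(\Sp(A);\ZZ)$ be the class of the
unit~$z$.
It comes from a class $\beta\in F(B)$, where $B\subset A$ is a finitely
generated subring.
A nonzero element of~$B$ has only countably many zeros in the open annulus,
and $B$ is countable.
So evaluation at a suitable point embeds $B$, and hence its fraction
field~$L$, into~$\CC$.

Since $F(\CC)=0$, the class~$\beta$ vanishes on a nonzero finitely generated
$L$-algebra.
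By the Nullstellensatz, it vanishes on a finite field extension of~$L$.
By finitarity, it vanishes on a ring $B'=B[1/b][T]/(q)$, where $b\in B$ is
nonzero and $q$ is monic of positive degree with invertible discriminant.

Choose $1<r<2$ such that $b$ has no zero on the circle $|z|=r$.
The roots of~$q$ form a nonempty finite covering space of this circle.
Therefore, for some $m\geq1$, the homomorphism
\begin{equation*}
 A\to\Cc(S^1),\qquad a(z)\mapsto a(rz^m)
\end{equation*}
restricts on~$B$ to a map that factors through~$B'$.
It must then kill~$\xi$.
But it sends~$\xi$ to $m\in\ZZ\simeq H^1_{\Bet}(S^1;\ZZ)$, a contradiction.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory and optimality}\label{ss:k}

\begin{proof}[Proof of Corollary~\ref{k-image}]
By the theorem of Fischer and Prasolov, the map $K_{\geq0}(A)\to k(A)$ is
an equivalence modulo every prime; see~\cite{Rosenberg}.
Its fiber is thus rational, and a class lifts to $K_n(A)$ if and only if it
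lifts rationally.

By Lemmas~\ref{splitting} and~\ref{top}, the map
$K_n(A)\otimes\QQ\to K_n^{\tp}(A)\otimes\QQ$ is the direct sum over~$j$ of
the cycle maps
\begin{equation*}
 H^{2j-n}_{\lis}(A;\QQ(j))\to H^{2j-n}_{\Bet}(\Sp(A);\QQ(j)).
\end{equation*}
The resulting decomposition of $K_n^{\tp}(A)\otimes\QQ$ into summands is
the one given by the Chern character.
For $n=0$, both are the decomposition into Adams eigenspaces;
see~\cite[Section~3.2]{AokiO}.
The general case follows by induction from~\eqref{e:circle}.
By Theorem~\ref{main-q}, the $j$th map is surjective for $j\geq n$ and zero
for $j<n$.
Finally, the condition $j<n$ is equivalent to $2j-n<n$.
\end{proof}

\begin{example}\label{sharp}
Let $1\leq i\leq j$ and $L=\QQ(\sqrt{-1})$.
There is a nonzero class $\beta\in H^1(L;\QQ(j-i+1))$.
For $i=j$ this group is $L^\times\otimes\QQ$, and for $i<j$ it is nonzero
by Borel's theorem~\cite{Borel}.
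Taking residues shows that $\beta\cdot\{t_1,\dotsc,t_{i-1}\}$ is nonzero in
$H^i(L(t_1,\dotsc,t_{i-1});\QQ(j))$.
Rational motivic cohomology is injective on field extensions, so
$H^i(\CC;\ZZ(j))\neq0$.
For a nonempty compactum~$X$, this group is a direct summand of
$H^i_{\mot}(\Cc(X);\ZZ(j))$.
It is killed by~$b_{j,X}$, since a point has no Betti cohomology in
positive degrees.
\end{example}

\end{document}
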